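# A short proof of the classification of self-adjoint magnetic Laplacians on quasi-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Oliveira and Monteiro parametrized all self-adjoint extensions of the magnetic Laplacian on a quasi-convex domain by the unitary operators on a boundary space $N^{1/2}(\partial\Omega)$. Their proof rests on the second-order trace theorem for Lipschitz domains and on the Gesztesy–Mitrea regularity theorem. We prove the full result from textbook facts. One convolution formula replaces the trace theorem, and one integral identity gives the regularity at every kind of quasi-convex boundary point.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a Lipschitz domain with compact boundary. It may be unbounded. Write $\nu$ for the outer normal, $\gamma$ for the trace on $H^1(\Omega)$, and $\partial_\nu w=\nu\cdot\gamma\nabla w$. Inner products are linear in the second argument, and unmarked norms and inner products are those of $L^2$. For functions on $\mathbb R^{n-1}$ put
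$$G_\varphi=\{(y,t):t>\varphi(y)\},\qquad \|h\|_{1/2}^2=\int(1+|\xi|^2)^{1/2}|\hat h(\xi)|^2\,d\xi ,$$
where the Fourier transform is unitary.

We call $\Omega$ *quasi-convex* if near each boundary point it coincides, after a rigid motion, with a domain of one of three types.

* **Multiplier type:** $G_\varphi$, where $\varphi$ is Lipschitz and, for a sufficiently small $\delta$,
$$\|(\partial_j\varphi)h\|_{1/2}\le\delta\|h\|_{1/2}\quad\text{for all } j \text{ and } h. \tag{M}$$
* **Hölder type:** $G_\varphi$, where $\varphi\in C^{1,r}$ and $1/2<r<1$.
* **Almost-convex type:** a Lipschitz domain that is an increasing union of open sets $\Omega_l$ having $C^2$ defining functions $\rho_l$ (negative inside, with $\nabla\rho_l\neq0$ on $\partial\Omega_l$), such that for a fixed $\kappa\ge0$,
$$\nabla^2\rho_l(\xi,\xi)\ge-\kappa|\nabla\rho_l|\,|\xi|^2\quad\text{for all $\xi$ tangent to }\partial\Omega_l. \tag{1}$$

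This includes the domains of [1, 2], whose conditions give (1) with $\kappa=C_1C_2$. Those papers leave the small constant $\delta$ unspecified. Here any $\delta\le1/(8n)$ will do.

Let $A$ be a real vector field with components in $W^{1,\infty}(\mathbb R^n)$, and let
$$H=(-i\nabla+A)^2=-\Delta-2iA\cdot\nabla+|A|^2-i\operatorname{div}A .$$
Let $H_{\min}$ be the closure of $H|_{C_c^\infty(\Omega)}$ in $L^2(\Omega)$. By the definition of distributional derivatives, its adjoint $H_{\max}$ is $H$ on
$$\mathcal D_{\max}=\{u\in L^2:Hu\in L^2\}.$$
The Dirichlet operator $H_D$ is the self-adjoint operator of the closed form $\|(\nabla+iA)u\|^2$ on $H_0^1(\Omega)$. Since $H+\Delta$ maps $H^1$ into $L^2$,
$$\operatorname{Dom}H_D=\{u\in H_0^1(\Omega):\Delta u\in L^2\}.$$

Set
$$W=H^2(\Omega)\cap H^1_0(\Omega),\qquad \mathcal N=N^{1/2}(\partial\Omega)=\{g\in L^2(\partial\Omega):g\nu\in H^{1/2}(\partial\Omega)^n\}.$$
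The map $g\mapsto g\nu$ identifies $\mathcal N$ with the closed subspace of normal fields in $H^{1/2}(\partial\Omega)^n$. Fix any inner product on $\mathcal N$ that induces this topology.

Fix $z\in\mathbb R\setminus\sigma(H_D)$. Put $R=(H_D-z)^{-1}$ and $\omega(u,v)=(u,Hv)-(Hu,v)$.

**Theorem** ([1, Theorem 5.4]). *Let $\Omega$ be quasi-convex. The formulas*
$$\tau u=\partial_\nu R(H-z)u,\qquad (\partial_\nu w,\Gamma u)_{\mathcal N}=\omega(w,u)\quad\text{for all }w\in W \tag{2}$$
*define linear maps $\tau,\Gamma:\mathcal D_{\max}\to\mathcal N$. For a unitary operator $U$ on $\mathcal N$, let $H_U$ be the restriction of $H_{\max}$ given by*
$$i(1+U)\tau u=(1-U)\Gamma u. \tag{3}$$
*Then $U\mapsto H_U$ is a bijection from the unitary operators on $\mathcal N$ onto the self-adjoint extensions of $H_{\min}$.*

These are exactly the maps $\tau_N^{A,z}$ and $\hat\Gamma_D$ of [1]. The magnetic normal derivative equals $\partial_\nu$ on $W$. The second formula in (2) is the one that defines the extended Dirichlet trace in [1, Theorem 4.4], composed with the Riesz map $\mathcal N^*\to\mathcal N$.

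### Earlier work

Grubb [3] classified the extensions of elliptic operators on smooth domains. Gesztesy and Mitrea [2] treated the Laplacian on bounded quasi-convex domains. The proof of the Theorem in [1] imports four results:

1. The description of $\partial_\nu W$ in [2, Lemma 6.3], which comes from the Maz'ya–Mitrea–Shaposhnikova description of all Cauchy data of $H^2(\Omega)$ [4].
2. The $H^2$ regularity theorem [2, Theorem 8.11], which treats the types of boundary point separately, using Sobolev multiplier theory [5] and the theory of vector fields on almost-convex domains [6].
3. A density theorem for smooth functions in $\mathcal D_{\max}$.
4. The extension theorem for boundary triples of Kochubei and Bruk; see [7].

The abstract methods of Posilicano [8] and of Behrndt and Micheler [9] streamline the operator theory, and [9] treats the Laplacian on all bounded Lipschitz domains using an abstract boundary space. To reach the concrete space $N^{1/2}$ by that route, one still needs items 1 and 2.

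### What is new

The contribution is a proof that imports none of the four results.

* Item 1 follows from an explicit formula, in every dimension (§2). No tangential calculus or description of general Cauchy data is needed.
* Item 2 is reduced to one estimate above a smooth graph, whose hypotheses are preserved by mollifying the graph (§3). This also gives an explicit $\delta$ that depends only on $n$.
* Item 3 is unnecessary, and item 4 is replaced by a few lines (§4).

The Neumann operator and the spaces $N^{3/2}$ never appear. Unbounded domains need no separate argument. The individual devices have precedents, which are credited where they are used.

Besides basic functional analysis and the standard descriptions of Sobolev norms, we use three textbook facts [10, Chapters 3 and 4]. A tilde denotes extension by zero.

**(F1)** The trace $\gamma:H^1(\Omega)\to H^{1/2}(\partial\Omega)$ is bounded and onto. Gauss's formula holds: $\partial_j\tilde f=\widetilde{\partial_jf}-\nu_j(\gamma f)\,dS$ for $f\in H^1(\Omega)$.

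**(F2)** For $k=1,2$, a function in $H^k(\mathbb R^n)$ supported in $\overline\Omega$ restricts to an element of $H_0^k(\Omega)$, the closure of $C_c^\infty(\Omega)$.

**(F3)** On a domain with $C^\infty$ boundary, an $H_0^1$ solution of $(1-\Delta)w=f\in C_c^\infty$ is smooth up to the boundary.

## 2. The normal derivative

**Proposition 1.** *On any Lipschitz domain with compact boundary, $\partial_\nu:W\to\mathcal N$ is bounded and onto, with kernel $H_0^2(\Omega)$.*

*Proof.* For $w\in W$, two applications of Gauss's formula give
$$\partial_k\partial_j\tilde w=\widetilde{\partial_k\partial_jw}-\nu_k\,\gamma(\partial_jw)\,dS .$$
The last term must be symmetric in $j,k$, so $\gamma\nabla w=(\partial_\nu w)\nu$. Hence $\partial_\nu:W\to\mathcal N$ is bounded. If $\partial_\nu w=0$, then $\tilde w\in H^2(\mathbb R^n)$, so $w\in H_0^2$ by (F2). The converse is clear.

Now let $g\in\mathcal N$, and choose $V\in H^1(\Omega)^n$ with $\gamma V=g\nu$. By a partition of unity we may assume that $V$ is supported in a ball $B_r$ about $0$, and that in $B_{2r}$ the domain coincides with $G_\varphi$ for an $L$-Lipschitz function $\varphi$. Because $\gamma V$ is normal, the surface terms in Gauss's formula cancel in
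$$c_{kj}=\partial_k\tilde V_j-\partial_j\tilde V_k .$$
Thus $c_{kj}\in L^2(\mathbb R^n)$.

Choose $\theta\in C_c^\infty(B_r\cap\{t>L|y|\})$ with integral $1$, and define
$$K_jf(x)=\int_0^1\!\!\int\theta(p)\,p_j\,f(x-sp)\,dp\,ds .$$
These operators have three properties.

* $K_j$ maps $L^2(\mathbb R^n)$ into $H^1(\mathbb R^n)$. Indeed, its Fourier symbol is bounded by $C\int_0^1(1+s|\xi|)^{-2}ds=C/(1+|\xi|)$.
* $\sum_jK_j\partial_jf=f-\theta*f$, because $p\cdot\nabla f(x-sp)=-\frac{d}{ds}f(x-sp)$.
* If $f$ is supported in $\overline\Omega\cap B_r$, then $K_jf$ and $\theta*f$ are supported in $\overline\Omega$. Indeed, translation by a vector of the cone $\{t\geq L|y|\}$ maps $\overline{G_\varphi}$ into itself.

Put $w=\sum_jK_j\tilde V_j$. Then
$$\partial_kw=\tilde V_k+\Big(\sum_jK_jc_{kj}-\theta*\tilde V_k\Big).$$
Both $w$ and the bracket belong to $H^1(\mathbb R^n)$ and are supported in $\overline\Omega$. By (F2) they restrict to elements of $H_0^1(\Omega)$. Therefore $w\in W$ and $\gamma\nabla w=\gamma V=g\nu$. ∎

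The $K_j$ are truncated versions of the Bogovskiĭ-type operators of Costabel, McIntosh and Taggart [11]. The last display is a "regular decomposition" of the kind used by Birman and Solomyak for Maxwell's equations. Potentials were used to study $H^2$ traces in dimensions two and three by Geymonat–Krasucki, Durán–Muschietti [12] and Buffa–Geymonat.

## 3. Regularity

**Proposition 2.** *If $\Omega$ is quasi-convex, then $\operatorname{Dom}H_D=W$.*

We follow the classical method for convex domains, which combines a Hessian identity with smooth approximation [13, Chapter 3]. Bounding the curvature term by a trace inequality is also an established idea; see [14] and its references. The point here is that this method covers the whole quasi-convex class.

The first step uses a touching argument familiar from viscosity solutions.

**Lemma 3.** *Near each boundary point, taken as the origin, a quasi-convex domain coincides with $G_\varphi$ for a Lipschitz function $\varphi$ such that either (M) holds, or $\varphi+K|y|^2/2$ is convex near $0$ for some $K\geq0$.*

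*Proof. Hölder type.* Choose the axes so that $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Replace $\varphi$ by $\chi(y/\lambda)\varphi(y)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The new gradient is $O(\lambda^r)$ in $L^\infty$ and $O(1)$ in $C^r$. It is therefore $O(\lambda^{r-s})$ in $C^s$, where $1/2<s<r$. Since $2s>1$, the equivalence
$$\|h\|_{1/2}^2\asymp\|h\|^2+\iint\frac{|h(y)-h(y')|^2}{|y-y'|^{n}}\,dy\,dy'$$
gives $\|ah\|_{1/2}\le C\|a\|_{C^s}\|h\|_{1/2}$. So (M) holds for small $\lambda$.

*Almost-convex type.* Write the domain as $G_\varphi$ inside a cylinder $B\times[-b,b]$. Here $B$ is a closed ball about $0$, $\varphi$ is $L$-Lipschitz, and $|\varphi|<b$ on $B$. The functions
$$\varphi_l(y)=\max\{t\in[-b,b]:(y,t)\notin\Omega_l\}\ \ge\ \varphi(y)$$
are upper semicontinuous. They converge uniformly to $\varphi$ on $B$, because each compact subset of the domain eventually lies in $\Omega_l$.

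Let $K=\kappa(1+L^2)^{3/2}$, and suppose that $\varphi+K|y|^2/2$ is not convex in the interior of $B$. After subtracting an affine function $a$, it vanishes at the ends of some segment and is positive somewhere between them. Let $\ell$ be the line containing the segment and $e$ its unit direction. Put
$$q(y)=a(y)-\tfrac12(K+\varepsilon)|y|^2+\Lambda\operatorname{dist}(y,\ell)^2 .$$
Choose $\varepsilon>0$ small, then a thin closed cylinder $Z\subset B$ with the segment as its axis, and then $\Lambda$ large. (If $n=2$, $Z$ is the segment.) With these choices, $\max_Z(\varphi-q)>\max_{\partial Z}(\varphi-q)$.

For large $l$, the function $\varphi_l-q$ therefore attains its maximum $c_l$ over $Z$ at an interior point $y_l$. Along a subsequence, $y_l$ tends to an interior maximum point of $\varphi-q$. At that point $|\nabla q|\le L$, since $\varphi$ is $L$-Lipschitz.

Near $y_l$ the graph of $q+c_l$ lies in $\overline{\Omega_l}$, and it meets $\partial\Omega_l$ over $y_l$. Thus $\rho_l(y,q(y)+c_l)$ has a local maximum at $y_l$. Differentiating once gives $\nabla\rho_l=m(\nabla q,-1)$ at the contact point. Here $m>0$, because the points just above it lie in $\Omega_l$. Differentiating twice along $e$, and applying (1) to the tangent vector $\xi=(e,\partial_eq)$, gives
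$$m\,\partial_e^2q\ \ge\ \nabla^2\rho_l(\xi,\xi)\ \ge\ -\kappa m\,(1+|\nabla q(y_l)|^2)^{3/2}.$$
Dividing by $m$ and passing to the limit yields $-K-\varepsilon\ge-K$, a contradiction. ∎

**Lemma 4.** *Let $\psi$ be smooth and $L$-Lipschitz. Let $v\in C_c^\infty(\overline{G_\psi})$ be real and vanish on $\partial G_\psi$. Suppose that either $\nabla^2\psi\ge-KI$ on the projection of $\operatorname{supp}v$, with $K\ge 0$, or $\psi$ satisfies (M) with $\delta\le1/(8n)$. Then*
$$\|\nabla^2v\|\le C(n,L,K)\,(\|\Delta v\|+\|\nabla v\|).$$

*Proof.* Put $\rho=\psi(y)-t$, and write $v=k\rho$ with $k$ smooth. On the boundary,
$$\nu\,dS=\nabla\rho\,dy,\qquad\nabla v=k\nabla\rho,\qquad\nabla^2v=k\nabla^2\rho+\nabla k\otimes\nabla\rho+\nabla\rho\otimes\nabla k .$$
Integrate the identity $(\Delta v)^2-|\nabla^2v|^2=\operatorname{div}(\Delta v\,\nabla v-\nabla^2v\,\nabla v)$. The terms containing $\nabla k$ cancel. With $h(y)=(\partial_nv)(y,\psi(y))=-k(y,\psi(y))$, we get
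$$\|\nabla^2v\|^2=\|\Delta v\|^2-\int Qh^2\,dy,\qquad Q=(1+|\nabla\psi|^2)\Delta\psi-\nabla^2\psi(\nabla\psi,\nabla\psi). \tag{4}$$

*First case.* The matrix $(1+|\nabla\psi|^2)I-\nabla\psi\otimes\nabla\psi$ lies between $0$ and $(1+L^2)I$. Hence $Q\ge-nK(1+L^2)$ on $\operatorname{supp}h$. Also
$$\int h^2\,dy=-\int_{G_\psi}\partial_n\big((\partial_nv)^2\big)\le2\|\nabla v\|\,\|\nabla^2v\| .$$
Inserting these bounds in (4) gives the estimate.

*Second case.* Write derivatives of $\psi$ as subscripts. Since $\|\psi_j^mf\|\le\delta^m\|f\|_{1/2}$ for all $m$ and $f$, we have $|\psi_j|\le\delta$, and so $|\nabla\psi|\le1/8$. For test functions $a,b$, integration by parts, Plancherel's theorem and (M) give
$$\Big|\int\psi_{ij}\,ab\Big|=\Big|\int(\partial_ia)\,\psi_jb+(\partial_ib)\,\psi_ja\Big|\le2\delta\|a\|_{1/2}\|b\|_{1/2}.$$
Apply this to each term of
$$Qh^2=\sum_i\psi_{ii}h^2+\sum_{i,j}\big[\psi_{ii}(\psi_jh)^2-\psi_{ij}(\psi_ih)(\psi_jh)\big].$$
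The result is
$$\Big|\int Qh^2\Big|\le2\delta(n+2n^2\delta^2)\|h\|_{1/2}^2\le\tfrac13\|h\|_{1/2}^2 .$$
The half-space trace inequality $\|f(\cdot,0)\|_{1/2}\le\|f\|_{H^1(\mathbb R^n_+)}$, applied to $f(y,t)=(\partial_nv)(y,\psi(y)+t)$, gives
$$\|h\|_{1/2}^2\le(9/8)^2\big(\|\nabla v\|^2+\|\nabla^2v\|^2\big).$$
Since $\frac13(9/8)^2<\frac12$, the Hessian term can be absorbed in the left side of (4). ∎

*Proof of Proposition 2.* Clearly $W\subset\operatorname{Dom}H_D$. Conversely, let $w\in H_0^1(\Omega)$ with $\Delta w\in L^2$. We may take $w$ real. Both conditions are preserved under multiplication by bounded smooth functions with bounded derivatives, so we may use a finite partition of unity.

If $w$ vanishes near $\partial\Omega$, then $\Delta\tilde w\in L^2(\mathbb R^n)$, and $w\in H^2$ by the Fourier transform. It remains to treat $w\in H_0^1(G_\varphi)$ with small support near $0$, where $\varphi$ is as in Lemma 3 and is $L$-Lipschitz. Choose a cutoff $\chi$ with slightly larger support such that $\chi w=w$.

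Let $\psi_\varepsilon=\varphi*\eta_\varepsilon+L\varepsilon$, where $\eta_\varepsilon\ge0$ is a standard mollifier. Then $\varphi\le\psi_\varepsilon\le\varphi+2L\varepsilon$. The Lipschitz bound and both alternatives of Lemma 3 are preserved by averaging small translates. So for small $\varepsilon$, Lemma 4 applies to $\psi_\varepsilon$ on $\operatorname{supp}\chi$, with a constant independent of $\varepsilon$.

Choose real $f_\varepsilon\in C_c^\infty(G_{\psi_\varepsilon})$ converging to $(1-\Delta)w$ in $L^2(G_\varphi)$, and solve
$$(1-\Delta)w_\varepsilon=f_\varepsilon,\qquad w_\varepsilon\in H_0^1(G_{\psi_\varepsilon}).$$
Then $\|w_\varepsilon\|_{H^1}\le\|f_\varepsilon\|$. Extended by zero, $w_\varepsilon$ converges weakly to $w$ in $H_0^1(G_\varphi)$, because every weak limit point solves the same Dirichlet problem as $w$. By (F3) and Lemma 4, the norms $\|\nabla^2(\chi w_\varepsilon)\|_{L^2(G_{\psi_\varepsilon})}$ are bounded. Hence $w=\chi w\in H^2(G_\varphi)$. ∎

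## 4. Proof of the Theorem

This part is a direct version of the standard arguments in [3, 7, 8].

**The maps are well defined.** By Proposition 2 and the closed graph theorem, $R:L^2\to W$ is bounded. Hence $T=\partial_\nu R:L^2\to\mathcal N$ is bounded, and $\tau=T(H-z)$.

For $u\in\mathcal D_{\max}$, the antilinear functional $w\mapsto\omega(w,u)$ is bounded on $W$. It vanishes on $C_c^\infty(\Omega)$, and so on $H_0^2$. By Proposition 1 and the open mapping theorem, $\partial_\nu$ induces an isomorphism $W/H_0^2\to\mathcal N$. Riesz's theorem now gives a unique $\Gamma u$ satisfying (2), and $\Gamma$ is bounded in the graph norm.

**Green's identity.** Write $u\in\mathcal D_{\max}$ as $u_D+u_0$, where $u_D=R(H-z)u\in W$ and $Hu_0=zu_0$. Do the same for $v$. We have $\omega(u_D,v_D)=0$ because $H_D$ is symmetric, and $\omega(u_0,v_0)=0$ because $z$ is real. Therefore
$$\omega(u,v)=\omega(u_D,v)+\omega(u,v_D)=(\tau u,\Gamma v)_{\mathcal N}-(\Gamma u,\tau v)_{\mathcal N}. \tag{5}$$

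**The pair $(\tau,\Gamma)$ maps onto $\mathcal N^2$.** For $w\in W$ we have $(\tau w,\Gamma w)=(\partial_\nu w,0)$. By Proposition 1, these pairs fill $\mathcal N\times\{0\}$.

Given $g\in\mathcal N$, put $u=-T^*g$. Then
$$((H-z)w,u)=-(\partial_\nu w,g)_{\mathcal N}\qquad\text{for all }w\in W.$$
Taking $w\in C_c^\infty(\Omega)$ shows that $Hu=zu$. The same identity then reads $\omega(w,u)=(\partial_\nu w,g)_{\mathcal N}$. Thus $(\tau u,\Gamma u)=(0,g)$.

**The bijection.** For a subspace $\mathcal D\subset\mathcal D_{\max}$, let $\mathcal D^\omega$ be its $\omega$-orthogonal complement in $\mathcal D_{\max}$. It always contains $\operatorname{Dom}H_{\min}$. If $\mathcal D$ does too, then $(H|_{\mathcal D})^*=H|_{\mathcal D^\omega}$. Every self-adjoint extension of $H_{\min}$ is a restriction of $H_{\max}$. So these extensions are exactly the operators $H|_{\mathcal D}$ with $\mathcal D=\mathcal D^\omega$.

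Put $\Gamma_\pm=\Gamma\pm i\tau$. The map $\beta=(\Gamma_+,\Gamma_-)$ is onto $\mathcal N^2$, and (5) becomes
$$-2i\,\omega(u,v)=(\Gamma_+u,\Gamma_+v)_{\mathcal N}-(\Gamma_-u,\Gamma_-v)_{\mathcal N}.$$
Hence $\mathcal D^\omega=\beta^{-1}((\beta\mathcal D)')$, where for a subspace $M\subset\mathcal N^2$ we write
$$M'=\{(c,d):(a,c)_{\mathcal N}=(b,d)_{\mathcal N}\text{ for all }(a,b)\in M\}.$$
It follows that $M\mapsto\beta^{-1}M$ is a bijection from the subspaces with $M=M'$ onto the domains of the self-adjoint extensions.

The graph of a unitary operator satisfies $M=M'$. Conversely, suppose $M=M'$. Then $M$ is closed and $\|a\|_{\mathcal N}=\|b\|_{\mathcal N}$ for $(a,b)\in M$. So $M$ is the graph of an isometry $U$ with closed domain and closed range. If $c\perp\operatorname{Dom}U$, then $(c,0)\in M'=M$, so $c=0$. The same argument applies to the range. Thus $U$ is unitary.

Finally, $\beta u$ lies in the graph of $U$ exactly when $U(\Gamma u+i\tau u)=\Gamma u-i\tau u$. This is (3). ∎

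## 5. Complements

Nothing in this section is needed for the Theorem.

### The map $\Gamma$ is the unique continuous extension of the trace

For $u\in H^1\cap\mathcal D_{\max}$ and $w\in W$, integration by parts gives $\omega(w,u)=\int\overline{\partial_\nu w}\,\gamma u\,dS$. So $\Gamma u$ represents the functional $g\mapsto\int\bar g\,\gamma u\,dS$ on $\mathcal N$.

Uniqueness follows from the classical duality argument of Lions and Magenes. Suppose $u\in\mathcal D_{\max}$ is orthogonal to $C_c^\infty(\mathbb R^n)|_\Omega$ in the graph inner product, and put $v=Hu$. Then $H\tilde v=-\tilde u$ on $\mathbb R^n$. This gives successively $\Delta\tilde v\in H^{-1}$, $\tilde v\in H^1$, $\Delta\tilde v\in L^2$ and $\tilde v\in H^2$. By (F2), $v\in H_0^2$, so
$$\|v\|^2=(v,Hu)=(Hv,u)=-\|u\|^2 .$$
Hence $u=0$, and smooth functions are dense in $\mathcal D_{\max}$.

### Gauge transformations

We also recover the applications in [1, Theorems 5.10 and 5.14]. Superscripts indicate the potential. A *gauge from $A$ to $B$* is a function $F$ on $\Omega$ with $|F|=1$ and $\nabla F=i(B-A)F$. It belongs to $W^{2,\infty}(\Omega)$.

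Multiplication by $F$ is an automorphism of $W$ and of $H_0^2$. On these spaces $H^AF=FH^B$ and $\partial_\nu(Fw)=F\partial_\nu w$. Taking adjoints gives $H^A_{\max}F=FH^B_{\max}$. By Proposition 1, $F$ is also an automorphism of $\mathcal N$.

For the potential $B$, give $\mathcal N$ the inner product $(Ff,Fg)_{\mathcal N}$. Then (2) gives $\tau^AF=F\tau^B$ and $\Gamma^AF=F\Gamma^B$. By (3),
$$F^{-1}H_U^AF=H^B_{F^{-1}UF}. \tag{6}$$

When $F$ acts unitarily on $\mathcal N$, as is assumed in [1], the two inner products coincide. We transport the inner product because that assumption cannot in general hold for all gauges at once. On an annulus, for example, the multipliers $e^{ik\vartheta}$, $k\in\mathbb Z$, are not uniformly bounded on $H^{1/2}(\partial\Omega)$.

**Corollary.** *For a connected quasi-convex $\Omega$, the following are equivalent.*

1. *$A$ is closed and its periods lie in $2\pi\mathbb Z$.*
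2. *There is a gauge $F$ from $A$ to $0$, so that (6) holds with $B=0$ for every $U$.*
3. *For some $U$ and some $J\in W^{2,\infty}(\Omega)$ with $|J|=1$, the operator $J^{-1}H_U^AJ$ extends $-\Delta|_{C_c^\infty(\Omega)}$.*

*If $\Omega$ is bounded, they are also equivalent to Helffer's condition [15] that $H_D^A$ and $H_D^0$ have the same lowest eigenvalue.*

*Proof.* Under 1, take $F=\exp(-i\int A)$. Under 2, the local phases of $F$ are primitives of $-A$, which gives 1. Clearly 2 implies both 3 and Helffer's condition.

Under 3, $(-i\nabla+A-iJ^{-1}\nabla J)^2=-\Delta$ on test functions. Comparing first-order coefficients shows that $J$ is a gauge from $A$ to $0$.

Under Helffer's condition, let $u$ be a ground state of $H_D^A$. The diamagnetic inequality $|\nabla|u||\le|(\nabla+iA)u|$ shows that $|u|$ is a ground state of $H_D^0$, and that equality holds almost everywhere. In particular, $|u|$ is smooth and positive. For $F=u/|u|$ we have
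$$|(\nabla+iA)u|^2=|\nabla|u||^2+|u|^2|(\nabla+iA)F|^2 .$$
Hence $(\nabla+iA)F=0$, which is 2. ∎

## References

1. C. R. de Oliveira and W. Monteiro, *All self-adjoint extensions of the magnetic Laplacian in nonsmooth domains and gauge transformations*, arXiv:2009.11334.
2. F. Gesztesy and M. Mitrea, *A description of all self-adjoint extensions of the Laplacian and Krein-type resolvent formulas on non-smooth domains*, J. Anal. Math. 113 (2011), 53–172.
3. G. Grubb, *A characterization of the non-local boundary value problems associated with an elliptic operator*, Ann. Scuola Norm. Sup. Pisa 22 (1968), 425–513.
4. V. Maz'ya, M. Mitrea and T. Shaposhnikova, *The Dirichlet problem in Lipschitz domains for higher order elliptic systems with rough coefficients*, J. Anal. Math. 110 (2010), 167–239.
5. V. Maz'ya and T. Shaposhnikova, *Theory of Sobolev Multipliers*, Springer, 2009.
6. M. Mitrea, M. Taylor and A. Vasy, *Lipschitz domains, domains with corners and the Hodge Laplacian*, arXiv:math/0408438.
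7. J. Brüning, V. Geyler and K. Pankrashkin, *Spectra of self-adjoint extensions and applications to solvable Schrödinger operators*, Rev. Math. Phys. 20 (2008), 1–70.
8. A. Posilicano, *Self-adjoint extensions of restrictions*, arXiv:math-ph/0703078.
9. J. Behrndt and T. Micheler, *Elliptic differential operators on Lipschitz domains and abstract boundary value problems*, arXiv:1307.7501.
10. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
11. M. Costabel, A. McIntosh and R. J. Taggart, *Potential maps, Hardy spaces, and tent spaces on special Lipschitz domains*, arXiv:1006.0562.
12. R. G. Durán and M. A. Muschietti, *On the traces of $W^{2,p}(\Omega)$ for a Lipschitz domain*, Rev. Mat. Complut. 14 (2001), 371–377.
13. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
14. C. A. Antonini, A. Cianchi, G. Ciraolo, A. Farina and V. Maz'ya, *Global second-order estimates in anisotropic elliptic problems*, arXiv:2307.03052.
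15. B. Helffer, *Effet d'Aharonov Bohm sur un état borné de l'équation de Schrödinger*, Comm. Math. Phys. 119 (1988), 315–329.
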